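\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Ndb}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Noncommutative topology determines the Jordan structure]{Noncommutative topology determines the Jordan structure of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Noncommutative topology, Open projection, Hereditary subalgebra, Left ideal, Lattice isomorphism, Jordan isomorphism, Pure state}
\subjclass[2020]{Primary: 46L05, 46L85; Secondary: 17C65, 46L30, 47B49}

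\begin{abstract}
The open projections of a $C^*$-algebra form a lattice, which for $C_0(K)$ is the lattice of open subsets of $K$. We prove that two separable $C^*$-algebras have isomorphic lattices of open projections if and only if they are Jordan $*$-isomorphic. Only the order is assumed to be preserved. The same holds for unital or $\sigma$-unital $C^*$-algebras of any size with no nonzero $2$-homogeneous ideal, and it fails without $\sigma$-unitality. In particular a simple $\sigma$-unital $C^*$-algebra is determined up to isomorphism or anti-isomorphism by the inclusions among its hereditary subalgebras. We also obtain a version of Dye's theorem for $C^*$-algebras.
\end{abstract}
\maketitle

\section{Introduction}

A locally compact Hausdorff space $K$, and with it the algebra $C_0(K)$, can be rebuilt from the ordered set of open subsets of $K$. In the noncommutative topology of Akemann \cite{Ake1,Ake2}, open sets are replaced by the {\em open projections} of a $C^*$-algebra $A$. These are the projections in $A^{**}$ which are suprema of increasing nets in $A_+$, and their complements are called {\em closed}. The open projections form a complete lattice. It is isomorphic to the lattice of hereditary subalgebras of $A$, and to the lattice $\cL(A)$ of closed left ideals \cite{P}.

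Blecher and Neal \cite{BN}, continuing \cite{BW} (see also \cite{BW2}), showed that this topology, with its Urysohn lemmas and peak sets, can be developed using only the Jordan product $a\circ b=\frac12(ab+ba)$. For $C^*$-algebras it is clear from the definition that a Jordan $*$-isomorphism preserves open projections. Here we take up the converse question: how much of the algebra does its topology remember? Our answer is that it remembers exactly the Jordan structure. Namely, {\em two separable $C^*$-algebras have isomorphic lattices of open projections if and only if they are Jordan $*$-isomorphic} (Theorem \ref{main}). Separability may be replaced by $\sigma$-unitality if there is no nonzero $2$-homogeneous ideal (Theorem \ref{quot}). Thus every simple unital $C^*$-algebra is determined by its lattice up to isomorphism or anti-isomorphism. The latter ambiguity is real \cite{Ph}.

The earlier reconstruction theorems that we know of for general $C^*$-algebras use considerably more data. Akemann \cite{Ake3} and Giles and Kummer \cite{GK} recover $A$ from its open projections, viewed as a subset of a given von Neumann algebra. Shultz \cite{Sh} recovers $A$ from its pure states, given their transition probabilities, orientation and weak* uniformity (see also \cite{Br1}). Borceux, Rosick\'y and Van den Bossche \cite{BRV} studied the reconstruction of postliminal algebras from the lattice together with its quantale product. Akemann and Bice \cite{AB} showed that the order determines this product, and found several properties of $A$ that can be read from the order. For the compact operators our theorem goes back to Kakutani and Mackey \cite{KM} (see also \cite{FL}). Its closest relatives concern the projection lattice of a von Neumann algebra: Dye's theorem \cite{Dye}, which assumes that orthogonality is preserved, and the work of Mori \cite{Mori}, which does not. In our setting the algebra may have no nontrivial projections at all, and the lattice isomorphism need not be induced by any Jordan isomorphism.

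The paper is organized as follows. In Section 2 we implement a lattice isomorphism by a semilinear map $S_\pi$ in each irreducible representation $\pi$ of dimension at least $3$. These maps are at first unrelated and possibly discontinuous. We prove a continuity principle which connects them. In Section 3 we show that conjugation by $(S_\pi)$ carries one algebra `locally' into the other, using graphs in the spirit of von Neumann's coordinatization theorem \cite{vN}. In Section 4 we pass to limits of irreducible representations, and obtain a Jordan isomorphism by polar decomposition. Three known ideas enter there: Gardner's treatment of nonselfadjoint isomorphisms \cite{Gar}, the use of a strictly positive element to repair a nonadjointable map (cf.\ \cite{Br2}), and the use of Glimm's Stone--Weierstrass theorem to recognize elements of an algebra (cf.\ \cite{Sh,Br1}). Section 5 treats two dimensional representations. Projective geometry gives nothing there, and we use instead Kneser's theorem on homeomorphisms of the sphere. Section 6 contains some consequences and a counterexample.

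We end the introduction with notation and background. An {\em ideal} is closed and two-sided. We write $P(A)$ for the pure states and $\hat A$ for the spectrum, and we fix one representation $\pi$ on $H_\pi$ from each class in $\hat A$. Pure states are identified with lines in the spaces $H_\pi$. For any representation $\pi$ and $L\in\cL(A)$ put $N_\pi(L)=\{\xi:\pi(L)\xi=0\}$. We split $\hat A$ as $Y\cup X\cup\Omega$, according as the dimension is $1$, $2$, or at least $3$. Put
$$I=\bigcap_{\pi\in Y}\ker\pi,\qquad J_2=\bigcap_{\pi\in \Omega\cup Y}\ker\pi .$$
Then $A/I=C_0(Y)$, and $J_2$ is the largest {\em $2$-homogeneous} ideal, that is, the largest ideal whose irreducible representations all have dimension $2$. We use the following standard facts, for which see \cite[Sections 2.8, 2.9, 3.3--3.6]{Dix}, \cite{Gl} and \cite{Fell}.

\begin{itemize}
\item[(F1)] The maximal proper closed left ideals are the left kernels $L_f$ of pure states $f$, and $L_f$ determines $f$. Every $L\in\cL(A)$ is an intersection of these, so is determined by the spaces $N_\pi(L)$, $\pi\in\hat A$.
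\item[(F2)] (Kadison transitivity.) Given finitely many distinct $\pi_k\in\hat A$ not vanishing on an ideal $J$, and operators $T_k$ from finite dimensional subspaces of $H_{\pi_k}$ into $H_{\pi_k}$, there is $d\in J$ such that $\pi_k(d)$ extends $T_k$ and $\|d\|\le 2\max_k\|T_k\|$.
\item[(F3)] The functions $\pi\mapsto\|\pi(a)\|$ are lower semicontinuous on $\hat A$. A pure state vanishing on the common kernel of a family of representations is a weak* limit of their vector states.
\item[(F4)] (Glimm.) A $C^*$-subalgebra of a unital $C^*$-algebra $C$, which contains $1$ and separates the weak* closure of $P(C)$, equals $C$.
\item[(F5)] The sets $Y$ and $Y\cup X$ are closed, and $X$ is locally compact Hausdorff. Its topology is that of pointwise convergence modulo unitary equivalence. A $2$-homogeneous algebra consists of the $C_0$-sections of a locally trivial $M_2$-bundle over its spectrum.
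\end{itemize}

In Sections 2--5, $A$ and $B$ are $C^*$-algebras and $\theta:\cL(A)\to\cL(B)$ is an order isomorphism. It preserves arbitrary intersections and arbitrary joins (closed linear spans).

\section{Pure states and a continuity principle}

By (F1) there is a bijection $P(A)\to P(B)$, also written $\theta$, with $L_{\theta(f)}=\theta(L_f)$. By (F2), the pure states annihilating $L_f\cap L_g$ are just $f$ and $g$ if these are inequivalent, and are the lines in the span of $f$ and $g$ otherwise. So there is a bijection $\pi\mapsto\pi'$ from $\hat A$ to $\hat B$ such that $\theta$ restricts to a collineation between the projective spaces of $H_\pi$ and $H_{\pi'}$. In particular finite dimensions are preserved. The lines in $N_\pi(L)$ correspond to those in $N_{\pi'}(\theta(L))$.

A closed left ideal $J$ is an ideal exactly when every $N_\pi(J)$ is $(0)$ or $H_\pi$. Hence $\theta$ preserves ideals, and $\pi\mapsto\pi'$ is a homeomorphism. We write $J'=\theta(J)$. Then $\theta$ induces an isomorphism $\cL(A/J)\to\cL(B/J')$. We identify $B/I'$ with $C_0(Y)$.

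For $\pi\in\Omega$, the fundamental theorem of projective geometry \cite[Chapter III]{Baer} shows that the collineation is induced by an additive bijection $S_\pi:H_\pi\to H_{\pi'}$ with $S_\pi(\lambda\xi)=\sigma_\pi(\lambda)S_\pi\xi$, for a field automorphism $\sigma_\pi$ of $\Cdb$. Thus
\begin{equation}\label{SN}
S_\pi N_\pi(L)=N_{\pi'}(\theta(L)),\qquad L\in\cL(A),\ \pi\in\Omega .
\end{equation}
We call $\pi$ {\em wild} if $\sigma_\pi$ is neither the identity nor complex conjugation. In that case $\sigma_\pi$ is unbounded on every neighborhood of $0$.

A net $(f_i)$ in $P(A)$ is {\em $L$-null} if $f_i(x^*x)\to0$ for all $x\in L$. We use the same word for nonzero vectors representing the $f_i$, and for families converging along an ultrafilter.

\begin{lemma}\label{null}
Let $J$ be an ideal of $A$, and $(f_i)$ a net in $P(A)$.
\begin{itemize}
\item[(1)] If $J\subset L\in\cL(A)$, no $f_i$ vanishes on $J$, and $(f_i)$ is $L$-null, then $(\theta(f_i))$ is $\theta(L)$-null.
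\item[(2)] $(f_i)$ is $J$-null if and only if $(\theta(f_i))$ is $J'$-null.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Otherwise, after passing to a subnet, there are $b\in\theta(L)$ and $\delta>0$ with $\theta(f_i)(b^*b)\ge\delta^2$ for all $i$. Since $L$ is the join of the directed family $\{\overline{Al}:l\in L_+\}$, we can fix $l\in L_+$ with $d(b,\theta(\overline{Al}))<\delta$.

We choose recursively unit vectors $\xi_n\in\bigoplus_\pi H_\pi$, each lying in one summand and representing some $f_i$. With them we choose $l_{N,n}\in L$ for $N\le n$ such that, with $l_{N,N-1}=l$,
$$l_{N,n}\,\xi_m=0\quad(N\le m\le n),\qquad \|l_{N,n}-l_{N,n-1}\|\le2^{-n}.$$
At step $n$, take $e\in J$ fixing $\xi_1,\dots,\xi_{n-1}$, by (F2). Since the net is $L$-null there is $\xi_n$ with $\|e^*\xi_n\|\le\frac12$ and $\|l_{N,n-1}\xi_n\|\le2^{-n-2}$ for all $N\le n$. The first inequality shows that $\xi_n$ has distance at least $\frac12$ from the span of the earlier vectors. So by (F2) there is $d_N\in J$ of norm at most $2^{-n}$ which kills the earlier vectors and agrees with $l_{N,n-1}$ at $\xi_n$. Put $l_{N,n}=l_{N,n-1}-d_N$.

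Let $L_N$ be the annihilator of $\{\xi_m:m\ge N\}$. It contains $\lim_n l_{N,n}$, so $d(l,L_N)\le2^{1-N}$. Hence $\overline{Al}$ lies in the join of the increasing sequence $(L_N)$. Applying $\theta$ gives $d(b,\theta(L_N))<\delta$ for some $N$. This is impossible, since $\theta(L_N)\subset L_{\theta(f_i)}$ for the $f_i$ represented by $\xi_N$.

(2) If $f_i$ vanishes on $J$ then $\theta(f_i)$ vanishes on $J'$. Apply (1) with $L=J$ to the remaining indices, and use symmetry.
\end{proof}

Note that a subset of $P(A)$ contains no $A$-null net if and only if some $e\in A_+$ satisfies $f(e)\ge1$ for all $f$ in the subset.

\begin{corollary}\label{sigma}
If $A$ is unital {\rm (}resp.\ $\sigma$-unital{\rm )} then so is $B$.
\end{corollary}

\begin{proof}
The algebra $A$ is unital exactly when $P(A)$ contains no $A$-null net. If $a\in A$ is strictly positive, then by Lemma \ref{null} there are $b_n\in B_+$ with $\theta(f)(b_n)\ge1$ whenever $f(a)\ge1/n$. No pure state vanishes at $\sum_n2^{-n}b_n/(1+\|b_n\|)$, so this element is strictly positive.
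\end{proof}

\section{Graphs and ring isomorphisms}

Call $L\in\cL(A)$ {\em tight} if there is $e\in A$ with $\|\pi(e)\xi\|\ge\|\xi\|$ for all $\pi\in\hat A$ and $\xi\in N_\pi(L)$. This is a weak form of compactness for the associated closed projection. It says that the pure states annihilating $L$ contain no $A$-null net. So by Lemma \ref{null} every lattice isomorphism preserves tightness.

Call $(L_1,L_2)$ a {\em separated pair} if $L_1\vee L_2=A$ and $L_1\cap L_2$ is tight. This notion is also preserved by lattice isomorphisms. The next lemma will serve as our Urysohn lemma.

\begin{lemma}\label{sum}
If $(L_1,L_2)$ is a separated pair then $L_1+L_2=A$.
\end{lemma}

\begin{proof}
Let $L=L_1\cap L_2$, with $L^{\perp\perp}=A^{**}(1-q)$. Since $L_1+L_2$ is dense, we may take the element $e$ witnessing tightness in $L_1+L_2$. Consider the weak* compact face of the quasistate space consisting of the functionals that annihilate $L$. The inequality $\varphi(e^*e)\ge\|\varphi\|$ holds at its extreme points, and defines a closed convex subset. By the Krein--Milman theorem it holds on the whole face, so $qe^*eq\ge q$.

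Thus $q=yeq$ for a contraction $y\in A^{**}$. For $\varphi\in L^\perp$ we get $\varphi(x)=\varphi(xq)=\varphi(xye)$, whence $\|\varphi\|\le\|\varphi(\,\cdot\,e)\|$. So the adjoint of the map $A\to A/L:a\mapsto ae+L$ is bounded below, and the map is onto. Hence $A=Ae+L\subset L_1+L_2$.
\end{proof}

Let $K$ be the linear span of those $k\in B$ such that $w^*wk=k$ for some contraction $w\in B$ with $w^2=0$.

\begin{lemma}\label{K}
$K$ is a dense two-sided algebraic ideal in $I'$.
\end{lemma}

\begin{proof}
Characters vanish at such $w$, so $K\subset I'$. Also $K$ is a right ideal of $B$ invariant under conjugation by unitaries of the unitization, so it is two-sided. It remains to see that no irreducible representation $\rho$ of dimension at least $2$ vanishes on $K$. By (F2) there are $h=h^*$ and $c$ in $B$ such that $x=h_+ch_-$ has $\rho(x)\ne0$. Clearly $x^2=0$. For small $\epsilon>0$ take $k=(x^*x-\epsilon)_+$ and $w=x\max(x^*x,\epsilon)^{-1/2}$.
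\end{proof}

\begin{theorem}\label{graph}
For $a\in A$, $b\in B$ and $k\in K$ there exists $c\in I'$ with
$$\pi'(b)\,S_\pi\pi(a)S_\pi^{-1}\,\pi'(k)=\pi'(c),\qquad\pi\in\Omega .$$
\end{theorem}

\begin{proof}
The operators $S_\pi\pi(a)S_\pi^{-1}$ are linear, so we may assume that $w^*wk=k$ with $w$ as above. We suppress $\pi'$ from the notation. Put
$$M_1=\overline{B(1-w^*w)},\qquad M_2=\overline{B(1-ww^*)},\qquad M_3=M_1(1+w).$$
Since $(1+w)^{-1}=1-w$, these are closed left ideals. Their null spaces in an irreducible representation are
$$E_1=\ker(1-w^*w),\qquad E_2=wE_1,\qquad E_3=(1-w)E_1 .$$
Now $E_1\perp E_2$, and $w$ is isometric on $E_1$, so $E_1\cap E_2=E_1\cap E_3=(0)$. The element $e=w^*w+ww^*$ is the identity on each $E_j$, so $B(1-e)\subset M_1\cap M_2\cap M_3$ by (F1). Therefore $(M_1,M_2)$ and $(M_1,M_3)$ are separated pairs.

By Lemma \ref{sum} we can write $a=a_1+a_2$ with $a_j\in\theta^{-1}(M_j)$. Take an integer $n>\|a_2\|$, and let $t=1+a_2/n$. Then $\alpha(M)=\theta(\theta^{-1}(M)t^{-1})$ defines an automorphism of $\cL(B)$. By \eqref{SN}, it acts on null spaces in $H_{\pi'}$ by the linear bijection $T=S_\pi\pi(t)S_\pi^{-1}$. Moreover $T$ is the identity on $E_2$, and $S_\pi\pi(a)S_\pi^{-1}=n(T-1)$ on $E_1$.

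By Lemma \ref{sum} again, $b=b_1+b_3$ with $b_j\in\alpha(M_j)$, so that $b_j$ kills $TE_j$. For $\zeta\in E_1$ it follows that
$$bT\zeta=b_3T\zeta=b_3Tw\zeta=b_3w\zeta .$$
The range of $k$ lies in $E_1$, so $c=n(b_3w-b)k$ works for every $\pi\in\Omega$.
\end{proof}

\begin{corollary}\label{ring}
Suppose that $A$ is unital and has no characters, and that $\Omega$ is a faithful family. Then there is a ring isomorphism $\Phi:A\to B$ with $\pi'(\Phi(a))=S_\pi\pi(a)S_\pi^{-1}$ for $\pi\in\Omega$. If $\Omega=\hat A$ then $\theta(L)=\Phi(L)$ for all $L\in\cL(A)$.
\end{corollary}

\begin{proof}
The hypotheses pass to $B$. So $K$ is a dense ideal in the unital algebra $B$, and contains $1$. Take $b=k=1$ in Theorem \ref{graph}, and do the same for $\theta^{-1}$. The last statement follows from \eqref{SN} and (F1).
\end{proof}

\section{Limits of irreducible representations}

The maps $S_\pi$ need not be uniformly well behaved. For $A=c_0\otimes M_3$, for instance, they can be arbitrary. We show next that they can misbehave only where this does no harm. Below we put $\chi'=0$ if $\chi=0$.

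\begin{lemma}\label{tri}
Every ultrafilter $\omega$ on $\Omega\cup Y$ satisfies one of the following.
\begin{itemize}
\item[(a)] There is $C$ such that $\omega$-most $\pi$ lie in $\Omega$, are not wild, and satisfy $\|S_\pi\|\,\|S_\pi^{-1}\|\le C$.
\item[(b)] There is $\chi\in Y\cup\{0\}$ such that $\|\pi(a)-\chi(a)1\|\to0$ and $\|\pi'(b)-\chi'(b)1\|\to0$ along $\omega$, for all $a\in A$ and $b\in B$.
\item[(c)] $\omega$ is principal at a wild finite dimensional representation.
\end{itemize}
\end{lemma}

\begin{proof}
If $Y\in\omega$ then (b) holds, so let $\Omega\in\omega$. Consider the nets of pure states whose representations lie eventually in each member of $\omega$. Call an ideal $J$ {\em degenerate} if some such net is $J$-null, and {\em visible} if some such net is not. By Lemma \ref{null}, $\theta$ preserves both properties. Visibility means that $\lim_\omega\|\pi(x)\|>0$ for some $x\in J$.

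{\em Case 1: some ideal $J$ is degenerate and visible.} We can then find an ultrafilter on some index set, a family $(\pi_j)$ mapping it to $\omega$, and unit vectors $\xi_j,\eta_j\in H_{\pi_j}$, such that $(\xi_j)$ is $J$-null and $(\eta_j)$ is not. By including a factor $\Ndb$ in the index set, we arrange that some family of strictly positive numbers tends to $0$.

For scalars $\lambda_j$, the family $(\xi_j+\lambda_j\eta_j)$ is $J$-null if and only if $\lambda_j\to0$. The same reasoning applies in $B$ to the normalizations of $S_{\pi_j}\xi_j$ and $S_{\pi_j}\eta_j$. With $r_j=\|S_{\pi_j}\eta_j\|/\|S_{\pi_j}\xi_j\|$, Lemma \ref{null} therefore gives
$$\lambda_j\to0\quad\Longleftrightarrow\quad\sigma_{\pi_j}(\lambda_j)\,r_j\to0 .$$
If most $\pi_j$ were wild we could choose $\lambda_j\to0$ with $|\sigma_{\pi_j}(\lambda_j)|r_j\ge1$. So most are not wild, and it follows that $0<\lim r_j<\infty$. This holds for every $J$-null unit family $(\xi_j)$ and every unit family $(\eta_j)$ which is not $J$-null. Hence $\|S_{\pi_j}\zeta_j\|/\|S_{\pi_j}\zeta_j'\|$ has a finite limit for any two unit families. This is (a).

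{\em Case 2: $I$ is not degenerate.} Then there are $e\in I_+$ and $Z\in\omega$, $Z\subset\Omega$, with $\pi(e)\ge1$ for $\pi\in Z$. Let $J=\bigcap_{\pi\in Z}\ker\pi$. Corollary \ref{ring} applies to $A/J$, and gives a ring isomorphism $\Phi:A/J\to B/J'$. By Kaplansky's theorem on ring isomorphisms of semisimple Banach algebras \cite{Kap}, $A/J=A_1\oplus A_2\oplus A_3$, where $A_1$ is finite dimensional and $\Phi$ is linear on $A_2$ and conjugate linear on $A_3$. By automatic continuity $\Phi$ is bounded on $A_2\oplus A_3$, say by $C_0$.

An irreducible representation $\pi$ of $A_2\oplus A_3$ is therefore not wild. Given unit vectors $\xi,\eta\in H_\pi$, (F2) gives $a\in A_2\oplus A_3$ with $\pi(a)\xi=\eta$ and $\|a\|\le2$, so that $\|S_\pi\eta\|\le2C_0\|S_\pi\xi\|$. Since $\hat A_1$ is finite, (a) or (c) holds.

{\em Case 3: neither of the above.} Then $I$ is not visible. Let $a\in A_{\rm sa}$, and suppose that the least and greatest points of the spectrum of $\pi(a)$ have different limits along $\omega$. Label these limits $\lambda_1,\lambda_2$ with $\lambda_1\neq0$. Take a real continuous $g$ with $g(\lambda_1)=1$ and $g(\lambda_2)=g(0)=0$. Then $\overline{I+Ag(a)}$ is an ideal, since $A/I$ is commutative. It is visible, and approximate eigenvectors for $\lambda_2$ show that it is degenerate. This was excluded.

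So $\|\pi(a)-\chi(a)1\|\to0$ for some $\chi\in Y\cup\{0\}$ and all $a$. The same case occurs for $B$. The resulting functional on $B$ is $\chi'$, because $\ker\chi$ is the largest ideal which is not visible.
\end{proof}

Taking $\omega$ principal, we see that wild representations are finite dimensional, and that $S_\pi$ and $S_\pi^{-1}$ are bounded for all other $\pi\in\Omega$.

\begin{lemma}\label{wild}
Wild representations are isolated points of $\hat A$.
\end{lemma}

\begin{proof}
If $\pi_0\in\Omega$ is not isolated then, $\Omega$ being open, some ultrafilter on $\Omega\setminus\{\pi_0\}$ converges to $\pi_0$. By (F3) it satisfies neither (b) nor (c). So $\sigma_\pi$ equals a fixed continuous $\sigma$ for most $\pi$. Choose $a,b,k,c$ as in Theorem \ref{graph} with $\pi_0'(c)\ne0$, and let $c_\lambda$ correspond to $\lambda a,b,k$. Then $c_\lambda-\sigma(\lambda)c$ vanishes at most $\pi'$, and hence at $\pi_0'$ by (F3). Thus $\sigma_{\pi_0}=\sigma$.
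\end{proof}

Given a family $(\pi_i)$ in $\Omega\cup Y$ and an ultrafilter on its index set, let $\rho$ and $\rho'$ be the ultraproducts of the $\pi_i$ and of the $\pi_i'$. We call $(\rho,\rho')$ a {\em limit}, of type (a), (b) or (c) according to the image ultrafilter. For type (a) we normalize so that $\|S_{\pi_i}\|=1$. The ultraproduct $S$ of these maps is then bounded and invertible, and is linear or conjugate linear.

We keep the notation $\rho,\rho',S$ for a direct sum of two limits. The space of $\rho$ splits as $H_I\oplus H_Y\oplus H_0$, where $H_0=N_\rho(A)$ and $H_Y\oplus H_0=N_\rho(I)$. Let $M_A$ be the von Neumann algebra generated by $\rho(I)$ on $H_I$, and let $\rho_Y$ be the representation of $C_0(Y)$ on $H_Y$. Define $H_I',H_Y',H_0',M_B,\rho_Y'$ similarly.

\begin{proposition}\label{limit}
For a limit of type {\rm (a)}, or a sum of two such, we have $SH_0=H_0'$. The compression of $S$ to a map $H_I\oplus H_Y\to H_I'\oplus H_Y'$ is invertible and of the form $S_I\oplus S_Y$. Moreover
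$$S_IM_AS_I^{-1}=M_B,\qquad S_Y\rho_Y(g)=\rho_Y'(g)S_Y\quad\text{for real } g\in C_0(Y).$$
\end{proposition}

\begin{proof}
Lemma \ref{null} gives $SN_\rho(J)=N_{\rho'}(J')$ for all ideals $J$. So $SH_0=H_0'$, the compression $S_e$ is invertible, its inverse is the compression of $S^{-1}$, and $S_eH_Y=H_Y'$. By Theorem \ref{graph} and Lemma \ref{K},
$$\rho'(b)\,S_e\rho(a)S_e^{-1}\,\rho'(k)\in\rho'(I'),\qquad a\in A,\ b\in B,\ k\in I'.$$
Let $b$ and $k$ run through approximate identities. We find that $S_e\rho(a)S_e^{-1}$ leaves $H_I'$ invariant, and restricts there to an element of $M_B$.

Thus $S_e^{-1}H_I'$ is a closed complement of $H_Y$ which is invariant under $\rho(A)$, and hence under the projection onto $H_I$. It must be $H_I$. So $S_e=S_I\oplus S_Y$ and $S_IM_AS_I^{-1}\subset M_B$, and equality follows by symmetry.

Let $E,E'$ be the regular spectral measures of $\rho_Y,\rho_Y'$. The first line of the proof, for ideals containing $I$, says that $S_YE(F)H_Y=E'(F)H_Y'$ for closed $F\subset Y$. By regularity this holds for all Borel sets. Applying it to a set and to its complement shows that $S_Y$ intertwines $E$ and $E'$.
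\end{proof}

Now suppose that $A$ is $\sigma$-unital, and fix a strictly positive $b_0\in B$ (Corollary \ref{sigma}). For $\pi\in\Omega$ not wild, let $U_\pi$ be the polar part of $\pi'(b_0)S_\pi$. This operator is one-to-one with dense range, so $U_\pi$ is unitary or antiunitary. If $\pi$ is wild or is a character, let $U_\pi:H_\pi\to H_{\pi'}$ be any unitary. Write $U$ for the ultraproduct of the $U_\pi$ in a limit, or in a sum of two limits.

\begin{lemma}\label{polar}
In the setting of Proposition {\rm \ref{limit}} we have $U=U_I\oplus U_Y\oplus U_0$, where $U_I$ is the polar part of $\rho'(b_0)S_I$. Also $U_IM_AU_I^*=M_B$, and $U_Y\rho_Y(g)U_Y^*=\rho_Y'(g)$ for real $g\in C_0(Y)$.
\end{lemma}

\begin{proof}
The operator $z=\rho'(b_0)S$ satisfies $z=U|z|$, and equals $\rho'(b_0)S_I\oplus\rho'(b_0)S_Y\oplus0$. The first two summands are one-to-one with dense range, so their polar parts are restrictions of $U$. This gives the decomposition. The second summand intertwines $\rho_Y(g)$ and $\rho'_Y(g)$, and hence so does $U_Y$.

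If $S$ has one linear and one conjugate linear summand, then $M_B$ contains $S_I(i1)S_I^{-1}=\pm(i1\oplus-i1)$. So $M_B$ splits along the two limits, as does $M_A$, and we may treat them separately. Assume then that $S$ is linear or conjugate linear.

Let $S_I=W|S_I|$ and $R=S_I^*S_I$. Since $M_A$ and $M_B$ are selfadjoint, $RM_AR^{-1}=M_A$. The map $x\mapsto RxR^{-1}$ on $B(H_I)$ has spectrum in $(0,\infty)$. By Runge's theorem its logarithm $x\mapsto[\log R,x]$ is a limit of polynomials in that map, and so restricts to a derivation of $M_A$. Derivations of von Neumann algebras are inner \cite[Theorem 4.1.6]{Sak}. Hence $|S_I|=mn$ for positive invertible $m\in M_A$ and $n$ in the commutant of $M_A$. Thus $WM_AW^*=M_B$, and
$$\rho'(b_0)S_I=Wyn,\qquad\text{where } y=W^*\rho'(b_0)Wm\in M_A .$$
Write $y=v|y|$ with $v\in M_A$ unitary. Since $|y|n\ge0$ we get $U_I=Wv$.
\end{proof}

\begin{theorem}\label{quot}
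If $A$ is $\sigma$-unital and $\cL(A)\cong\cL(B)$, then there is a Jordan $*$-isomorphism $\Psi:A/J_2\to B/J_2'$ with
\begin{equation}\label{Psi}
\pi'(\Psi(t))=U_\pi\pi(t)U_\pi^*,\qquad t=t^*,\ \pi\in\Omega\cup Y .
\end{equation}
In particular, if $A$ has no nonzero $2$-homogeneous ideal then $A$ and $B$ are Jordan $*$-isomorphic.
\end{theorem}

\begin{proof}
View $\bar B=B/J_2'$ inside $\mathcal P=\prod_{\pi\in\Omega\cup Y}B(H_{\pi'})$, and define $\Psi(t)\in\mathcal P$ by \eqref{Psi}. For any limit, $\rho'$ is naturally a representation of $\mathcal P$. We claim that for a sum of two limits of any types,
\begin{equation}\label{claim}
\rho'(\Psi(t))=m\oplus\rho_Y'(t|_Y)\oplus0\qquad\text{for some } m\in M_B .
\end{equation}
For one or two limits of type (a) this is Lemma \ref{polar}. For a limit of type (b) we have $H_I'=(0)$ and $\rho'(\Psi(t))=\chi(t)1$, so such summands may be ignored. A limit of type (c) is just a wild $\pi'$. If the other limit is the same point then \eqref{claim} is clear. If not, then by Lemma \ref{wild} the other limit kills the ideal with spectrum $\{\pi'\}$. So $B(H_{\pi'})$ is a direct summand of $M_B$, and again the summand may be ignored. This proves the claim. In particular $\rho'(\Psi(t))$ lies in the weak closure of $\rho'(\bar B)$.

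Let $C$ be the $C^*$-algebra generated by $\bar B$, $1$ and $\Psi(t)$. By (F3), any two states in the closure of $P(C)$ are vector states of a sum of two limits. If they agree on $\bar B+\Cdb1$ then they agree on $C$, by the claim. So (F4) gives $\Psi(t)\in\bar B+\Cdb1$. If $1\notin\bar B$, then the character of $C$ killing $\bar B$ is a vector state of a limit, and it kills $\Psi(t)$ by \eqref{claim}. Thus $\Psi(t)\in\bar B$ in all cases.

The conclusions of Lemma \ref{polar} used here are symmetric in $A$ and $B$. So conjugation by $(U_\pi^*)$ maps $\bar B_{\rm sa}$ into $(A/J_2)_{\rm sa}$. Hence $\Psi$ is a real linear bijection between the selfadjoint parts which preserves squares. Extend it complex linearly.
\end{proof}

\section{Two dimensional representations}

In this section $A$ and $B$ are separable. For $x\in X$ let $P_x$ and $P_x'$ be the spheres of lines in $H_x$ and $H_{x'}$. By (F5) they form locally trivial bundles over $X$, and $\theta$ restricts to bijections $\theta_x:P_x\to P_x'$. We call a map between such spheres {\em M\"obius} if it is induced by a linear or conjugate linear bijection. Let $X_0=X\cap\overline\Omega$, so that $X\setminus X_0$ is the spectrum of $J_2$. The first lemma does not use separability.

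\begin{lemma}\label{X0}
For $x\in X_0$ the map $\theta_x$ is M\"obius, induced by $S_x$ say. Moreover \eqref{Psi} holds at $x$, with $U_x$ the polar part of $x'(b_0)S_x$.
\end{lemma}

\begin{proof}
By (F3), $x$ is contained in a limit $\rho$ of representations in $\Omega$, and this limit must be of type (a). The subspace $N_\rho(\ker x)\ominus H_0$ lies in $H_I$ and has the form $H_x\otimes E$, with $A$ acting on the first factor. By Proposition \ref{limit} and the first line of its proof, $S_I$ maps it onto the corresponding space $H_{x'}\otimes E'$, and conjugates $B(H_x)\otimes1$ onto $B(H_{x'})\otimes1$. So $S_I$ restricts to a map $S_x\otimes T$. By Lemma \ref{polar}, $U$ restricts to the tensor product of $U_x$ with the polar part of $T$. This gives \eqref{Psi} at $x$.

Let $f\in P_x$ be given by $\xi$, and let $0\ne\kappa\in E$. The vector $\xi\otimes\kappa$ is represented by an $L_f$-null family. By Lemma \ref{null} (1) with $J=\ker x$, the left ideal $L_{\theta(f)}$ kills $S(\xi\otimes\kappa)$, and hence kills $S_x\xi\otimes T\kappa$. So $\theta(f)$ is given by $S_x\xi$.
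\end{proof}

Let $D$ be the set of isolated points of $X$ which are not in $X_0$, and put $X_1=X\setminus D$.

\begin{lemma}\label{cont}
Over $X_1$, the map $\theta$ is a homeomorphism of sphere bundles.
\end{lemma}

\begin{proof}
Let $f_n\to f$, where $f_n\in P_{x_n}$ and $f\in P_x$. Suppose first that $x,x_1,x_2,\dots$ are distinct. The projections orthogonal to the lines $f_n$ and $f$ form a continuous section over a compact subset of $X$. By (F5) and the Tietze theorem they are the values of some $c\in A$. Let $L=\overline{Ac}$. The sequence $(\theta(f_n))$ is relatively compact in the sphere bundle, and each cluster point lies in $P_x'$ and annihilates $\theta(L)$. The only such state is $\theta(f)$. So $\theta(f_n)\to\theta(f)$.

By passing to subsequences, the same follows whenever $x_n\ne x$ for all $n$. If $x$ is not isolated, then every point of $P_x$ is a limit of points of other fibers, and a diagonal argument gives continuity along $P_x$ too. If $x\in X_0$ is isolated use Lemma \ref{X0}. The same applies to $\theta^{-1}$.
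\end{proof}

Let $\cR(A)$ be the compact metrizable space of all $*$-homomorphisms $A\to M_2$, modulo unitary equivalence. It contains $X$ as an open set. The other points are the classes $\chi_1\oplus\chi_2$ with $\chi_k\in Y\cup\{0\}$.

\begin{lemma}\label{R}
The map $x\mapsto x'$, $\chi_1\oplus\chi_2\mapsto\chi_1'\oplus\chi_2'$, is a homeomorphism of $\cR(A)$ onto $\cR(B)$.
\end{lemma}

\begin{proof}
It is a homeomorphism on $X$ and on the complement of $X$. So let $x_n\in X$ converge to $\chi_1\oplus\chi_2$. We may assume that $(x_n')$ converges, necessarily to a reducible class. A character $\chi$ belongs to $\{\chi_1,\chi_2\}$ exactly when some sequence $f_n\in P_{x_n}$ is $(\ker\chi)$-null but not $A$-null. Also $0$ belongs to this set exactly when some such sequence is $A$-null. Now apply Lemma \ref{null}.
\end{proof}

We will deform $\theta$ to a M\"obius map, keeping control near the reducible classes. Fix a dense sequence $(a_j)$ in the unit ball of $A_{\rm sa}$. For $x\in X$ let $v_j$ be the traceless part of $x(a_j)$. Then $Q_x=\sum_j2^{-j}v_j\otimes v_j$ is a nonzero positive operator on the Euclidean space of traceless selfadjoint operators on $H_x$. Let $V\subset X$ be the open set where its largest eigenvalue is simple. Let $F\subset V$ be the closed subset of $X$ where this eigenvalue is at least twice the next.

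For $x\in V$ a top eigenvector of $Q_x$ is an operator with two orthogonal eigenlines. We call these the {\em poles} of $P_x$, and the great circle midway between them the {\em equator}. Suppose that $x_n\to{\rm diag}(\chi_1,\chi_2)$ pointwise, with $\chi_1\ne\chi_2$. Then $Q_{x_n}$ tends to a rank one operator whose range consists of diagonal matrices. So $x_n\in F$ eventually, and the poles converge to the coordinate axes.

\begin{lemma}\label{mob}
There is a continuous family of M\"obius maps $\mu_x:P_x\to P_x'$, for $x\in X_1$, such that:
\begin{itemize}
\item[(1)] $\mu_x=\theta_x$ for $x\in X_0$;
\item[(2)] for $x\in F\cap X_1$, the maps $\mu_x$ and $\theta_x$ agree at the poles, and the images of the equator under these two maps intersect.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cH$ be the homeomorphism group of $\Cdb\cup\{\infty\}$, and $G$ the group of M\"obius maps of either orientation. Let $\cH_0$ consist of the orientation preserving homeomorphisms fixing $0,1,\infty$. Composition is a homeomorphism $G\times\cH_0\to\cH$. Kneser's theorem \cite{Kn,Fri} says that $O(3)$ is a strong deformation retract of $\cH$. Projecting this deformation to $\cH_0$ gives a homotopy $c_s:\cH_0\to\cH_0$ with $c_0(h)=h$, $c_1(h)={\rm id}$ and $c_s({\rm id})={\rm id}$.

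For $h\in\cH$ fixing $0$ and $\infty$, let $\tau(h)$ be the mean of $\log|h|$ over the unit circle. Define
$$r_s(g\circ h)=g\circ\big(e^{\tau(h)-\tau(c_s(h))}\,c_s(h)\big),\qquad g\in G,\ h\in\cH_0 .$$
This is a strong deformation retraction of $\cH$ onto $G$.

Write $h_1\sim h_2$ if for some $g\in G$ both $gh_1$ and $gh_2$ fix $0$ and $\infty$, and $\tau(gh_1)=\tau(gh_2)$. Changing $g$ adds the same constant to both sides, so this is an equivalence relation. It is unaffected by composing on the left with elements of $G$, or on the right with rotations preserving $\{0,\infty\}$. So it makes sense for homeomorphisms $P_x\to P_x'$ when $x\in V$, with the poles in the role of $0$ and $\infty$. By construction $r_s(h)\sim h$ for all $h\in\cH$.

Choose a countable locally finite open cover $(V_j)$ of $X_1$ over which both bundles are trivial. We arrange that each $V_j$ either misses $F$, or lies in $V$ and has a trivialization taking the poles to $\{0,\infty\}$. Choose continuous $\phi_j:X_1\to[0,1]$ supported in $V_j$, such that the sets $\{\phi_j=1\}$ cover $X_1$. Start with the family $(\theta_x)$, which is continuous by Lemma \ref{cont}. For $j=1,2,\dots$ in turn, apply $r_{\phi_j(x)}$ in the $j$th trivialization. Locally there are only finitely many steps, and a M\"obius map is never changed. We obtain a continuous M\"obius family satisfying (1), with $\mu_x\sim\theta_x$ over $F$. There $\mu_x^{-1}\theta_x$ fixes the poles and $\tau(\mu_x^{-1}\theta_x)=0$. So (2) follows from the intermediate value theorem.
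\end{proof}

For $x\in X_1$ let $S_x$ induce $\mu_x$, and let $U_x$ be the polar part of $x'(b_0)S_x$. Conjugation by $U_x$ does not depend on the choice of $S_x$, and it is continuous in $x$ since $x'(b_0)$ is invertible.

\begin{lemma}\label{inf}
If $t\in A_{\rm sa}$ and $c\in B_{\rm sa}$ define the same function on $Y$, then $U_xx(t)U_x^*-x'(c)$ vanishes at infinity on $X_1$.
\end{lemma}

\begin{proof}
Let $x_n\to\infty$ in $X_1$. We pass to subsequences freely. By Lemma \ref{R} we may choose orthonormal bases $e_1,e_2$ in which $x_n\to{\rm diag}(\chi_1,\chi_2)$ and $x_n'\to{\rm diag}(\chi_1',\chi_2')$. If $\chi_1=\chi_2$ the result is clear. Otherwise we may assume that $\chi_1\ne0$, that $x_n\in F$, and that $e_1,e_2$ span the poles of $P_{x_n}$. It is enough to show that every cluster point of $(U_{x_n})$ is diagonal.

Write $S_{x_n}e_k=\lambda_{k,n}v_{k,n}$, with $v_{k,n}$ unit vectors, $\lambda_{k,n}>0$, and (after scaling) $\max_k\lambda_{k,n}=1$. Assume that $v_{k,n}\to v_k$, $\lambda_{k,n}\to\lambda_k$ and $S_{x_n}\to S$. Let $J=\ker\chi_2$. A sequence of lines in the spaces $H_{x_n}$ is $J$-null exactly when it converges to $\Cdb e_2$, and similarly for $B$ and $J'$. Since $v_{k,n}$ spans $\theta_{x_n}(\Cdb e_k)$, Lemma \ref{null} gives $v_2\in\Cdb e_2$ and $v_1\notin\Cdb e_2$.

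If $\lambda_1=0$, the images of the equator under $\mu_{x_n}$ would converge uniformly to $\Cdb e_2$. By Lemma \ref{mob} (2), $\theta$ would then map a sequence of equatorial points to a $J'$-null sequence, contradicting Lemma \ref{null}. So $S$ is lower triangular with nonzero first diagonal entry. If $\chi_2\ne0$, then by symmetry $S$ is diagonal. If $\chi_2=0$, then the second row of $\lim_n x_n'(b_0)$ is zero.

In either case $x_n'(b_0)S_{x_n}$ converges to a diagonal $z$ with $ze_1\neq0$. A cluster point $U$ of $(U_{x_n})$ satisfies $z=U|z|$. So it preserves $\Cdb e_1$, and is diagonal.
\end{proof}

\begin{theorem}\label{main}
For separable $C^*$-algebras $A$ and $B$ the following are equivalent:
\begin{itemize}
\item[(i)] their lattices of open projections are isomorphic;
\item[(ii)] their lattices of hereditary subalgebras, or of closed left ideals, are isomorphic;
\item[(iii)] $A$ and $B$ are Jordan $*$-isomorphic.
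\end{itemize}
\end{theorem}

\begin{proof}
We noted in the introduction that (iii) implies (i), and that (i) and (ii) are equivalent. Given $\theta$, we lift the map $\Psi$ of Theorem \ref{quot} in two steps. Let $J_D=\bigoplus_{x\in D}M_2\subset J_2$ be the ideal with spectrum $D$.

For $t\in A_{\rm sa}$ choose $c\in B_{\rm sa}$ lifting $\Psi(t)$. The section $d(x)=U_xx(t)U_x^*-x'(c)$ is continuous on $X_1$. It vanishes on $X_0$ by Lemma \ref{X0}, and at infinity by Lemma \ref{inf}. By (F5) it is an element of $J_2'/J_D'$. Then $\Psi_1(t)=c+d\in B/J_D'$ satisfies \eqref{Psi} at every irreducible representation of $A/J_D$. So $\Psi_1$ defines a one-to-one Jordan $*$-homomorphism $A/J_D\to B/J_D'$. It is onto, since it lifts $\Psi$ and maps $J_2/J_D$ onto $J_2'/J_D'$.

It remains to define $U_x$ for $x\in D$. Give the spaces of $*$-homomorphisms into $M_2$ unitarily invariant metrics for pointwise convergence. For $x\in D$ let $y_x$ be a homomorphism vanishing on $J_D$ which is nearest to $x$. No point of $D$ is an accumulation point in $\cR(A)$, so the distance from $x$ to $y_x$ vanishes at infinity on the discrete set $D$. The map in Lemma \ref{R} is uniformly continuous. Hence the class corresponding to $y_x$ has a representative $y_x'$ whose distance from $x'$ also vanishes at infinity on $D$.

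Whether $y_x$ is irreducible or not, \eqref{Psi} for $\Psi_1$ provides a unitary or antiunitary $U_x$ with $y_x'(\Psi_1(t))=U_xy_x(t)U_x^*$ for all $t\in A_{\rm sa}$. So if $c\in B_{\rm sa}$ lifts $\Psi_1(t)$, then $(U_xx(t)U_x^*-x'(c))_{x\in D}$ belongs to $J_D'$. Adding this to $c$ lifts $\Psi_1$ to a Jordan $*$-isomorphism $A\to B$, exactly as in the first step.
\end{proof}

\section{Some consequences and examples}

\begin{corollary}
Let $A$ be a simple $\sigma$-unital $C^*$-algebra. A $C^*$-algebra $B$ has a lattice of hereditary subalgebras isomorphic to that of $A$ if and only if $B\cong A$ or $B\cong A^{\rm op}$.
\end{corollary}

\begin{proof}
The case $A=M_2$ is clear from Section 2. Otherwise Theorem \ref{quot} applies. A Jordan isomorphism onto a prime complex algebra is multiplicative or antimultiplicative \cite{Her}.
\end{proof}

The next two results need no countability hypothesis. A closed projection is {\em compact} if it remains closed with respect to the unitization $A^1$ (see \cite[Section 1]{BN}). Here we adjoin a new identity even if $A$ is unital.

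\begin{corollary}
Let $A$ have no nonzero $2$-homogeneous ideal. If there is an order isomorphism between the closed projections of $A$ and those of $B$ which preserves compactness in both directions, then $A$ and $B$ are Jordan $*$-isomorphic.
\end{corollary}

\begin{proof}
The closed projections in $(A^1)^{**}=A^{**}\oplus\Cdb$ are the $q\oplus1$ with $q$ closed and the $q\oplus0$ with $q$ compact. So we get an isomorphism $\cL(A^1)\to\cL(B^1)$ taking $A$ to $B$. Apply Theorem \ref{quot}. By \eqref{Psi} at the character with kernel $A$, we have $\Psi(A)=B$.
\end{proof}

\begin{corollary}[Dye's theorem for $C^*$-algebras]
Let $A$ have no nonzero $2$-homogeneous ideal. An order isomorphism between the closed projections of $A$ and those of $B$ which preserves orthogonality in both directions is induced by a unique Jordan $*$-isomorphism $A\to B$.
\end{corollary}

\begin{proof}
Minimal projections are closed, so $S_\pi$ preserves orthogonality of lines in both directions. By Uhlhorn's theorem \cite{Uhl} we may take $S_\pi$ unitary or antiunitary. Put $U_\pi=S_\pi$ for $\pi\in\Omega$. The conclusions of Lemma \ref{polar}, with $b_0$ replaced by $1$, are then immediate from Proposition \ref{limit}. No other use was made of $\sigma$-unitality, so the proofs of Theorem \ref{quot} and Lemma \ref{X0} apply. In the latter $S_x$ is a multiple of $U_x$, since $S_x\otimes T$ is isometric. As $X=X_0$, we get a Jordan $*$-isomorphism inducing $\theta$ on all pure states. It is determined by this property, and it induces $\theta$ on the lattice by (F1).
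\end{proof}

Finally we show that Theorem \ref{quot} fails without $\sigma$-unitality. We deform a product by a quasi-multiplier. This method is from Brown's paper \cite{Br2}, which has related counterexamples concerning close hereditary subalgebras.

\begin{example}
Let $\Gamma$ be uncountable, and let $e_{\alpha\beta}$ be the matrix units on $H=\ell^2(\Gamma)$. Let $Z$ be the one point compactification of the discrete set of two element subsets of $\Gamma$, and let $A=C(Z,{\mathbb K}(H))$. Put
$$t(\{\alpha,\beta\})=1+\tfrac12(e_{\alpha\beta}+e_{\beta\alpha}),\qquad t(\infty)=1 .$$
Then $\frac12\le t\le\frac32$, and $t$ is weakly continuous, so $AtA\subset A$. Hence $B=t^{1/2}At^{1/2}$ is a $C^*$-algebra of functions on $Z$. As a Banach algebra it is isomorphic to $A$ with the product $atb$. If $L\in\cL(A)$ then $AtL\subset\overline{AtAL}\subset L$. Conversely, a closed left ideal for the new product satisfies $L=\overline{AtL}$, so lies in $\cL(A)$. Thus $\cL(A)\cong\cL(B)$.

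Suppose that $A$ and $B$ were Jordan $*$-isomorphic. In each algebra the functions vanishing at $\infty$ form the closed span of the minimal projections, so this ideal would be preserved. Transporting suitable constant functions from $A$, we get mutually orthogonal projections $p_\alpha\in B$ with $p_\alpha(\infty)=e_{\alpha\alpha}$. The elements $r_\alpha=t^{1/2}e_{\alpha\alpha}t^{1/2}$ are also projections in $B$, with the same values at $\infty$. So $\|p_\alpha(z)-r_\alpha(z)\|<\frac14$ off a finite set $F_\alpha\subset Z$.

At the point $\{\alpha,\beta\}$ the product $r_\alpha r_\beta$ has norm $\frac12$, so this point lies in $F_\alpha\cup F_\beta$. Let $\Gamma_0\subset\Gamma$ be countably infinite, and choose $\beta\notin\Gamma_0$ occurring in no member of $\bigcup_{\alpha\in\Gamma_0}F_\alpha$. Then $F_\beta$ contains $\{\alpha,\beta\}$ for all $\alpha\in\Gamma_0$, a contradiction.
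\end{example}

\begin{remark}
(1) \ We do not know whether $2$-homogeneous ideals may be allowed for nonseparable $\sigma$-unital algebras. Section 5 uses the metrizability and paracompactness of $X$.

\smallskip

(2) \ Theorem \ref{main} does not extend as it stands to the Jordan operator algebras of \cite{BN}. The algebras $\Cdb$ and $\Cdb1+\Cdb e_{12}\subset M_2$ each have only two open projections. Also $M_2$ and the JC*-algebra of symmetric $2\times2$ matrices have isomorphic lattices, each consisting of $0$, $1$ and a continuum of atoms.
\end{remark}

\end{document}
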